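\documentclass[notitlepage,10pt]{article}
\usepackage{amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\def\Proof{\noindent{{\it Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak\medskip}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\CC{\widehat{\mathbb C}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}

\title{On the rigidity of the motion of a charged particle in\\ asymptotically uniform magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider a charged particle in a smooth magnetic field with constant direction and with strength $1+O(r^{-\gamma})$ at large distance $r$ from an axis, where $\gamma>1$. We prove that if, at a single speed, all the projected trajectories are closed and have bounded length, then the field is uniform. No symmetry or smallness is assumed, and the bound on the length is automatic for positive fields and for compactly supported perturbations. As a consequence, every positive non-uniform field in this class has closed trajectories with arbitrarily many curls. The proof uses a compact complex surface to build a holomorphic guiding centre, and then turns this first integral into a Carleman estimate.
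\end{abstract}

\section{Introduction and statement of the result}

A particle of mass $m$ and charge $e$ in a magnetic field $\mathbf{B}$ obeys the Lorentz equation
\begin{equation}\label{eq:Lorentz}
m\ddot q=e\,\dot q\wedge\mathbf{B}\,.
\end{equation}
If $\mathbf{B}$ is uniform, the projection of every motion on a plane orthogonal to the field is a circle, whose centre is called the guiding centre. In a non-uniform field the guiding centre is expected to drift, and the control of this drift is a basic issue in plasma confinement. This paper asks whether the drift is unavoidable.

We deal with fields of the form $\mathbf{B}=(0,0,B(q_1,q_2))$, with $B$ tending to a nonzero constant at infinity. We fix the transverse speed and identify the horizontal plane with $\C$. After a rescaling, the projected motion solves
\begin{equation}\label{eq:planar}
\ddot z=iB(z)\dot z\,,\qquad|\dot z|=1\,,
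\end{equation}
with $B\to1$ at infinity. The solutions of \eqref{eq:planar}, which we call \emph{trajectories}, are the plane curves with prescribed curvature $B$. For a closed trajectory, the \emph{length} is the minimal period, and the \emph{rotation number} is the number of turns made by $\dot z$ in that time.

Closed trajectories need not exist in an arbitrary field \cite{KirLau}. For asymptotically constant fields, existence results can be found in \cite{CalCap,CorMus}. Caldiroli and Cora \cite{CalCor} studied radial fields with $B(z)\sim1+A|z|^{-\gamma}$, where $A\ne0$ and $\gamma>1$. They constructed trajectories whose guiding centre drifts slowly along a large circle, and in this way they obtained closed trajectories with arbitrarily large rotation number. Their argument rests on the symmetry and on the leading term $A|z|^{-\gamma}$, which determines the drift.

Without such a term, the drift might cancel exactly. Magnetic systems whose orbits at a given speed form a circle fibration are called Zoll, and they are known to be flexible. Asselle and Benedetti \cite{AssBen1} found non-constant periodic functions $B$ for which every solution of \eqref{eq:planar} is closed. Large families of Zoll systems with variable metric are constructed in \cite{AssBenBer,BohPat}. On the other hand, rigidity holds on closed surfaces if the orbits close for suitable infinite sets of speeds \cite{AssBen2,AssLan}.

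At a single speed, the result closest to ours is due to Herreros \cite{Her}. Using the boundary rigidity theorem of \cite{DPSU}, she showed that a constant system cannot be modified inside a disc smaller than an orbit while keeping all orbits closed. The size restriction makes the disc a simple magnetic domain. A larger disc contains whole orbits of the uniform field. Even the recent extensions of two-dimensional rigidity beyond simple geometries \cite{Lens} concern non-trapping flows.

We prove rigidity at a single speed for perturbations of any size, with the decay considered in \cite{CalCor}.

\begin{Theorem}\label{T:main}
Let $B\in C^\infty(\C;\R)$ satisfy:
\begin{itemize}
\item[$(B_1)$] $B(z)=1+O(|z|^{-\gamma})$ as $|z|\to\infty$, for some $\gamma>1$;
\item[$(B_2)$] each derivative of $B$ is bounded.
\end{itemize}
If all the trajectories are closed and their lengths are bounded, then $B\equiv1$. The assumption on the lengths can be dropped if $B>0$ everywhere, or if $B-1$ has compact support.
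\end{Theorem}

Combined with the theory of area-preserving maps, this shows that the closed trajectories with many curls found in \cite{CalCor} occur in every positive non-uniform field of this class.

\begin{Theorem}\label{T:curls}
Let $B\in C^\infty(\C;\R)$ be a positive function satisfying $(B_1)$ and $(B_2)$. Then either $B\equiv1$, or \eqref{eq:planar} has closed trajectories with arbitrarily large rotation number.
\end{Theorem}

A motion of \eqref{eq:Lorentz} with transverse speed $v_\perp$ projects on a curve with curvature $-eB/(mv_\perp)$. A dilation and possibly a change of orientation bring the limit of this function to 1. Hence we obtain:

\begin{Corollary}
Let $\mathbf{B}=(0,0,B(q_1,q_2))$, with $B$ smooth, positive, non-constant and satisfying $(B_1)$ and $(B_2)$. For every $v_\perp>0$, equation \eqref{eq:Lorentz} has motions with transverse speed $v_\perp$ whose horizontal projection is not closed, and others whose projection is closed with arbitrarily many curls.
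\end{Corollary}

The examples of \cite{AssBen1} show that $(B_1)$ cannot simply be removed from Theorem \ref{T:main}. We do not know whether the condition $\gamma>1$ is optimal. The linearized problem asks for functions with zero mean on every unit disc. By a classical theorem of John \cite{Joh} none has compact support, apart from zero, but there are Bessel functions with this property which decay like $|z|^{-1/2}$. We also leave open whether Theorem \ref{T:curls} holds for fields that change sign.

The proof of Theorem \ref{T:main} has three steps. In Section \ref{S:decay} we show that the mean of $B-1$ on distant unit discs is quadratically small. From this we deduce that $B-1$ decays faster than any exponential. This argument says nothing about the region where $B-1$ is large.

In Section \ref{S:twistor} we prove that the guiding centre $z+i\dot z$ of the uniform field can be corrected to an exact first integral which is still holomorphic in the velocity. This first integral comes from the ruling of a compact complex surface. In Section \ref{S:carleman} it gives an identity between Fourier--Laplace transforms. Holomorphy is what makes the coefficients of this identity bounded at complex frequencies, so that we can shrink the support of $B-1$ until it is empty. Theorem \ref{T:curls} is proved in Section \ref{S:closed}.

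Several tools are taken from other works. Collapsing closed orbits to obtain a complex surface is an idea of LeBrun and Mason \cite{LeBMas}. The twistor space of a magnetic flow, and its model for a constant field, appear in the work of Bohr and Paternain \cite{BohPat}, who use them to construct Zoll systems. Section \ref{S:decay} follows the pattern of the proofs of absence of embedded eigenvalues in \cite{Agm,FroHer} and \cite[Section 14.7]{Hor}. The way we avoid the zeros of a symbol in Section \ref{S:carleman} goes back to Malgrange and Ehrenpreis. Section \ref{S:closed} adapts an argument of Viterbo \cite{Vit} and uses a theorem of Le Calvez \cite{LeC}.

\section{The decay of the field}\label{S:decay}

We write $z=x_1+ix_2$, $r=|z|$ and $\beta=B-1$. We denote by $D_R(z)$ the closed disc with centre $z$ and radius $R$, by $D_R$ the one centred at 0, and by $\|\cdot\|$ the norm of $L^2(\C)$. If all the derivatives of a bounded function $g$ are bounded, the Sobolev and interpolation inequalities give
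\begin{equation}\label{eq:interp}
|\partial^\alpha g(z)|\le C_{\alpha,\delta}\,\|g\|_{L^2(D_1(z))}^{1-\delta}\quad\text{for every $\alpha$ and every }\delta\in(0,1)\,.
\end{equation}
Hence, decreasing $\gamma>1$ slightly, we may assume that every derivative of $\beta$ is $O(r^{-\gamma})$. In particular $\beta$ belongs to all the spaces $H^k(\C)$.

With $\mu=\dot z=e^{i\theta}$, equation \eqref{eq:planar} defines the flow on $\C\times S^1$ of the vector field
$$
X=\mu\,\partial_z+\bar\mu\,\partial_{\bar z}+B\,\partial_\theta\,.
$$
We write $X_0$ when $B\equiv1$. The guiding centre $\zeta=z+i\mu$ satisfies $X\zeta=-\beta\mu$. Where $B>0$, we can take $\theta$ as the time and get
\begin{equation}\label{eq:theta}
\frac{\mathrm{d}z}{\mathrm{d}\theta}=\frac{e^{i\theta}}{B(z)}\,.
\end{equation}
Let $\phi$ be the map $z(0)\mapsto z(2\pi)$ of \eqref{eq:theta}. It is always defined for large $r$, and
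\begin{equation}\label{eq:phi}
\phi(z)-z=O(r^{-\gamma})\,,\qquad D\phi(z)\to I\quad\text{as }r\to\infty\,.
\end{equation}
If $B>0$ everywhere, $\phi$ is a diffeomorphism of $\C$ which preserves the orientation and the measure $B\de x$.

Let us first dispose of the last sentence of Theorem \ref{T:main}.

\begin{Lemma}
Assume that all the trajectories are closed. If $B>0$, or if $\beta$ has compact support, then their lengths are bounded.
\end{Lemma}

\Proof
A pointwise periodic homeomorphism of a connected manifold has finite order \cite{Mon}. If $B>0$, this applies to $\phi$. If $\beta$ has compact support, then for large $R$ the set $\{|\zeta|\le R\}$ is an invariant solid torus, and outside it the trajectories are unit circles. By Epstein's theorem \cite{Eps}, a smooth flow on a compact orientable three-manifold, possibly with boundary, whose orbits are all circles has bounded minimal periods.
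\QED

From now until the end of Section \ref{S:carleman} we assume that all the trajectories are closed, with length at most $\ell$.

\begin{Lemma}\label{L:bundle}
Every trajectory has rotation number 1, and the minimal period is a smooth function on $\C\times S^1$. Hence the orbits of $X$ are the fibres of a smooth circle bundle over a connected surface $P$.
\end{Lemma}

\Proof
By the bound on the lengths, there is $N\ge1$ such that $\phi^N(z)=z$ for all large $r$. Put $d_k=\phi^{k+1}(z)-\phi^k(z)$. By \eqref{eq:phi} we have $|d_{k+1}-d_k|\le o(1)|d_k|$ as $r\to\infty$. Thus $|d_k-d_0|\le\frac12|d_0|$ for $k<N$ and $r$ large. Since $d_0+\dots+d_{N-1}=0$, we get $d_0=0$. So the distant trajectories close after one turn.

Let $\Omega$ be the set of points near which there is a smooth function $T>0$ such that the orbits close at time $T$, after one turn of $\mu$. Such a $T$ is necessarily the minimal period. The set $\Omega$ is open, invariant and nonempty.

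Let $p_k\in\Omega$ converge to $p$. Since $2\pi/\sup|B|\le T(p_k)\le\ell$, along a subsequence $T(p_k)\to T_*>0$. The orbit of $p$ closes at time $T_*$ after one turn, so $T_*$ is its minimal period. The germ of its Poincar\'e map has finite order, because the lengths are bounded. By Bochner's theorem it is conjugate to a linear map. It is also the identity on open sets that accumulate at $p$. Therefore it is the identity, and $p\in\Omega$. Thus $\Omega=\C\times S^1$.
\QED

Now set
$$
f(z)=\int_{D_1(z)}\beta\de x\,,\qquad F=|f|+|\Delta f|+|\Delta^2f|\,,\qquad\sigma(z)=\|\beta\|_{L^2(D_4(z))}\,.
$$

\begin{Lemma}\label{L:quadratic}
There is $\eta>0$ such that $F\le Cr^{-1-\eta}\sigma$ for large $r$.
\end{Lemma}

\Proof
For large $|c|$, let $z_c$ be the solution of \eqref{eq:theta} with $z_c(0)=c-i$, and put $\varepsilon=\sup_{D_2(c)}|\beta|$. By Lemma \ref{L:bundle}, $z_c$ is $2\pi$-periodic and bounds a convex set $E_c$. It differs by $O(\varepsilon)$, in the $C^1$ norm, from the circle $c-ie^{i\theta}$.

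The curves $z_c$ are critical points of the functional
$$
\mathscr{E}(E)=\mathrm{length}(\partial E)-\int_EB\de x\,.
$$
So $\mathscr{E}(E_c)$ is independent of $c$. Letting $c\to\infty$ we find $\mathscr{E}(E_c)=\pi$. The unit circle is a critical point of the same functional with $B\equiv1$, and Taylor's formula gives $\mathrm{length}(\partial E_c)-|E_c|=\pi+O(\varepsilon^2)$. Hence $\int_{E_c}\beta=O(\varepsilon^2)$. The symmetric difference of $E_c$ and $D_1(c)$ has area $O(\varepsilon)$, so that $f(c)=O(\varepsilon^2)$.

Applying \eqref{eq:interp} first to $f$ and then to $\beta$, we obtain $F\le C_\delta\,\sigma^{2(1-\delta)^2}$ for large $r$. Since $\sigma=O(r^{-\gamma})$ and $\gamma>1$, it suffices to take $\delta$ small.
\QED

The next lemma is a linear estimate, in which it is important that the constant stays bounded as $a\to\infty$. We denote by $J_n$ the Bessel functions and by $\lambda_1<\lambda_2<\dots$ the positive zeros of $J_1$. We recall that $\lambda_1>3$ and $\lambda_{k+1}-\lambda_k>3$; see \cite{Wat} for the properties of $J_n$ used in this paper.

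\begin{Lemma}\label{L:linear}
There is an absolute constant $C$ such that
\begin{equation}\label{eq:linear}
\|r^a\beta\|\le C(1+a^{-1/2})\,\|r^a(1+r)F\|
\end{equation}
for every $a>0$ for which the right-hand side is finite.
\end{Lemma}

\Proof
We have $\hat f(\xi)=\pi j(s)\hat\beta(\xi)$, where $s=|\xi|^2$ and $j(s)=2J_1(\sqrt s)/\sqrt s$. On the circles $|s|^{1/2}=(n+\frac34)\pi$ one has $1/j(s)=O(|s|^{3/4})$. The residue theorem then gives
$$
\frac1{j(s)}=1+\frac s8+\sum_{k\ge1}\frac{c_k\,s^2}{s-\lambda_k^2}\,,\qquad c_k=\frac1{\lambda_k^2J_0(\lambda_k)}=O(k^{-3/2})\,.
$$
Define $v_k$ by $\hat v_k=s^2\hat f/(s-\lambda_k^2)$. Since $j'$ is bounded on $[0,\infty)$, we have $|\hat v_k|\le Cs^2|\hat\beta|$. So the $v_k$ are bounded in each space $H^m(\C)$, and
\begin{equation}\label{eq:series}
\pi\beta=f-\tfrac18\Delta f+\sum_{k\ge1}c_kv_k\,,\qquad(\Delta+\lambda_k^2)v_k=-\Delta^2f\,.
\end{equation}

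By assumption, the function $s^2\hat f$ belongs to $H^{a+1}$, and so it is continuous. It vanishes on the circle $|\xi|=\lambda_k$, because $\hat v_k\in L^2$. Agmon's division theorem \cite[Theorem 3.2]{Agm} states that if $g\in H^{p}$, with $p>\frac12$, vanishes on $|\xi|=\lambda$, then $\xi^\alpha g/(|\xi|^2-\lambda^2)\in H^{p-1}$ for $|\alpha|\le2$. Hence $r^av_k$ and $r^a\nabla v_k$ belong to $L^2$.

Next we use the Carleman inequality
\begin{equation}\label{eq:Helmholtz}
2\lambda\sqrt a\,\|r^av\|\le\|r^{a+1}(\Delta+\lambda^2)v\|
\end{equation}
(see \cite[Proposition 14.7.1]{Hor}). To check it for real $v\in C_c^\infty(\C\setminus\{0\})$, write $z=e^{t+i\varphi}$ and $y=r^av$. Then
$$
r^{a+2}(\Delta+\lambda^2)v=\left(y_{tt}+y_{\varphi\varphi}+a^2y+\lambda^2e^{2t}y\right)-2ay_t\,.
$$
When we square and integrate in $\de t\de\varphi$, the double product equals $4a\lambda^2\iint e^{2t}y^2$, and this is \eqref{eq:Helmholtz}.

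The inequality extends to $v_k$ by truncation. At infinity the error tends to zero because $r^av_k,\,r^a\nabla v_k\in L^2$. At the origin, a cut-off at scale $\varepsilon$ produces an error $O(\varepsilon^a)$. Now \eqref{eq:linear} follows from \eqref{eq:series} and \eqref{eq:Helmholtz}.
\QED

\begin{Theorem}\label{T:decay}
For every $\tau>0$ and every $\alpha$, the function $e^{\tau r}\partial^\alpha\beta$ is bounded.
\end{Theorem}

\Proof
If $r^a\beta\in L^2$ for some $a\ge0$, then $r^a\sigma\in L^2$. By Lemmas \ref{L:quadratic} and \ref{L:linear}, also $r^{a+\eta}\beta\in L^2$. Starting from $a=0$, we obtain $r^a\beta\in L^2$ for every $a\ge0$.

Fix $\tau$ and define $W_N\ge0$ by $W_N(r)^2=r^2\sum_{n=0}^N(2\tau r)^n/n!$. Summing the squares of \eqref{eq:linear} with $a=1+\frac n2$, we get
$$
\|W_N\beta\|\le C\,\|W_N(1+r)F\|\,.
$$
For $r\ge4$ one has $W_N(r+4)\le2e^{4\tau}W_N(r)$. Hence, by Lemma \ref{L:quadratic} and Fubini's theorem, for all large $R$
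$$
\|W_N\beta\|\le C_{R,\tau}+Ce^{4\tau}R^{-\eta}\,\|W_N\beta\|\,,
$$
with constants independent of $N$. We choose $R$ so large that the last term can be absorbed, and we let $N\to\infty$. This gives $e^{\tau r}\beta\in L^2$, and we conclude by \eqref{eq:interp}.
\QED

\section{The holomorphic first integral}\label{S:twistor}

In this Section we let the velocity $\mu$ vary in the closed unit disc, and we set $Z=\C\times D_1$. Our aim is the following result.

\begin{Theorem}\label{T:integral}
There is a smooth function on $Z$ of the form
$$
h(z,\mu)=z+i\mu+\sum_{n\ge1}w_n(z)\mu^n
$$
such that $Xh=0$ on $\partial Z=\C\times S^1$. For all $\tau,N>0$ one has
\begin{equation}\label{eq:wn}
|w_n(z)|\le C_{\tau,N}\,n^{-N}e^{-\tau|z|}\,.
\end{equation}
Moreover all the $w_n$ vanish on any open half-plane on which $\beta$ vanishes.
\end{Theorem}

Consider on $Z$ the complex vector fields $\partial_{\bar\mu}$ and
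$$
\Xi=\partial_{\bar z}+\mu^2\partial_z+iB\mu^2\partial_\mu\,.
$$
They commute. Together with their conjugates they form a frame for $|\mu|<1$, whose determinant has modulus $1-|\mu|^4$. Hence they span the $(0,1)$-bundle of a complex structure on the interior of $Z$. On the boundary the structure degenerates, and
\begin{equation}\label{eq:XiX}
\Xi=\mu X+iB\,\partial_{\bar\mu}\quad\text{on }\partial Z\,.
\end{equation}

Let $W$ be the space obtained from $Z$ by collapsing each orbit of $X$ to a point, and let $b\colon Z\to W$ be the quotient map. By Lemma \ref{L:bundle}, $W$ is a Hausdorff space, $b$ is proper and $b(\partial Z)=P$. We first show that $W$ is a complex surface. Then we compactify it and obtain $h$. Finally we estimate the coefficients $w_n$.

\subsection{The complex surface $W$}

Near $\partial Z$ we write $\mu=e^{i\theta-s}$, with $s\ge0$. A smooth function is \emph{flat} if it vanishes to infinite order at $s=0$. By Borel's lemma, every smooth function $u$ on an open subset of $\partial Z$ has a smooth extension $U$ with Taylor series $\sum_n(is)^n\partial_\theta^nu/n!$. We call it an \emph{almost analytic extension}, since $\partial_{\bar\mu}U$ is flat.

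If $Xu=0$, then $\Xi U$ is flat too. Indeed it vanishes at $s=0$ by \eqref{eq:XiX}, and $\partial_{\bar\mu}\Xi U=\Xi\partial_{\bar\mu}U$ is flat.

\begin{Lemma}\label{L:blowdown}
The complex structure of $W\setminus P$ extends to $W$, and $b$ is smooth.
\end{Lemma}

\Proof
Let $u=(u_1,u_2)$ be local coordinates on $P$, seen as real first integrals on $\partial Z$. The fields $X$, $\partial_\theta$ and $[X,\partial_\theta]$ form a frame, and $u$ has rank two. So the vectors $\partial_\theta u$ and $X\partial_\theta u=[X,\partial_\theta]u$ are linearly independent in $\R^2$. This means that the direction of $\partial_\theta u$ rotates with nonzero speed along each orbit.

The number of turns of this direction, taken without sign, is locally constant on $P$. Far away we can take for $u$ the value of $\zeta$ at the point of the orbit where $\mu=1$. Then $\partial_\theta u$ is close to $-\mu$, which turns once. Hence the direction of $\partial_\theta u$ maps every orbit diffeomorphically onto $S^1$.

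Let $U=u+is\,\partial_\theta u+O(s^2)$ be an almost analytic extension of $u$, with values in $\C^2$. By the above, the map
$$
\left(\re U,\ \frac{\im U}{|\im U|},\ |\im U|\right)
$$
is smooth up to $s=0$. It is a diffeomorphism from a neighbourhood of an orbit $\{u=u_0\}$ onto a neighbourhood of $\{u_0\}\times S^1\times\{0\}$ in $\R^2\times S^1\times[0,\infty)$. Thus $U$ induces a homeomorphism from an open subset of $W$ onto an open subset of $\C^2$, which sends $P$ to $\R^2$ and is a diffeomorphism away from $P$. Its Jacobian and $|\im U|$ are both comparable with $s$. Each derivative of its inverse is bounded by a power of $1/s$.

The $(1,0)$-components of $U_*\Xi$ and $U_*\partial_{\bar\mu}$ are $\Xi U$ and $\partial_{\bar\mu}U$, and so they are flat. Let $M$ be the $2\times2$ matrix of the $(0,1)$-components. The frame formed by these two vectors and their conjugates has determinant comparable with $s^2$, so $|\det M|$ is comparable with $s$.

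It follows that the complex structure carried by $U$ to $\C^2\setminus\R^2$ differs from the standard one by a tensor whose derivatives are all $O(|\im U|^N)$, for every $N$. Hence it extends smoothly across $\R^2$, and it is integrable by continuity. The Newlander--Nirenberg theorem gives holomorphic charts, in which $b$ is smooth. The transition maps between such charts are continuous, and they are holomorphic outside a real submanifold of codimension two. Therefore they are holomorphic.
\QED

\subsection{The curve at infinity}

We call a function defined for large $|z|$ \emph{negligible} if it is $O(|z|^{-N})$ for every $N$, together with all its derivatives. By Theorem \ref{T:decay}, $\beta$ is negligible. Let $\CC$ be the Riemann sphere, and set on $Z$
$$
\zeta=z+i\mu\,,\qquad\zeta^*=\bar z-\frac i\mu\,,\qquad q=\zeta^*-\bar\zeta=-\frac i\mu+i\bar\mu=-2ie^{-i\theta}\sinh s\,.
$$
Then $\Xi\zeta=-\beta\mu^2$ and $\Xi\zeta^*=-\beta$. Moreover $\mu\mapsto q$ is a diffeomorphism from the open unit disc onto $\CC\setminus\{0\}$. So, when $B\equiv1$, the map $\Psi_0=(\zeta,\zeta^*)$ identifies $W$ with $\C\times\CC$.

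\begin{Lemma}\label{L:compact}
There are a compact complex surface $\overline W$ and a smooth rational curve $\Gamma\subset\overline W$, with self-intersection zero, such that $W=\overline W\setminus\Gamma$.
\end{Lemma}

\Proof
For large $|z|$, let $u$ be again the value of $\zeta$ at the point of the orbit where $\mu=1$, now seen as a complex function. The difference $u-\zeta$ is the integral of $-\beta\mu$ along an arc of bounded length, and so it is negligible. Borel's lemma, applied in the space of rapidly decreasing functions, gives negligible almost analytic extensions $e_1$ of $u-\zeta$ and $e_2$ of $\bar u-\bar\zeta$. We take them equal to zero for $|\mu|\le\frac12$, and we put
$$
\Psi=(y_1,y_2)=(\zeta+e_1,\ \zeta^*+e_2)\,.
$$
Since $\zeta^*=\bar\zeta$ on $\partial Z$, the map $\Psi$ is an almost analytic extension of $(u,\bar u)$. Up to a linear change of coordinates in $\C^2$, it is therefore one of the maps $U$ of Lemma \ref{L:blowdown}.

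The function $e_2-\bar e_1$ vanishes at $s=0$. Hence $y_2-\bar y_1=q\,(1+e_3)$, with $e_3$ smooth and negligible. It follows that $\Psi=\Psi_0\circ G$, where $G$ is a smooth map into $Z$ that preserves $\partial Z$ and differs from the identity by a negligible term. Thus, for large $R$, $\Psi$ identifies the complement of a compact subset of $W$ with $\{|y_1|>R\}\times\CC$.

The functions $\Xi y_k$ and $\partial_{\bar\mu}y_k$ are negligible and flat. We repeat the computation of Lemma \ref{L:blowdown}, which is uniform in $z$. It shows that the complex structure of $W$ differs from the product structure by a smooth tensor, which is negligible in the smooth coordinates $(y_1,\,y_2-\bar y_1)\in\C\times\CC$.

The change from these coordinates to $(1/y_1,\,y_2)$ and its inverse have derivatives bounded by powers of $|y_1|$. So the tensor extends smoothly to $\Gamma=\{\infty\}\times\CC$, where it vanishes to infinite order. The extended structure is integrable by continuity. The sphere $\Gamma$ is a complex curve for it, with topologically trivial normal bundle.
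\QED

\begin{Lemma}\label{L:h}
There is a smooth function $h\colon Z\to\C$ with $\Xi h=\partial_{\bar\mu}h=0$ and $h(z,0)=z$. The function $h$ and each of its derivatives grow at most polynomially in $|z|$.
\end{Lemma}

\Proof
We use the following classical theorem \cite[Proposition V.4.3]{BHPV}. If a compact connected complex surface contains a smooth rational curve with self-intersection zero, then it is obtained from a ruled surface by blow-ups, and the curve is a fibre of the ruling which is not affected by them.

Hence there is a holomorphic map $\Pi$ from $\overline W$ to a compact Riemann surface $\Sigma$, such that $\Gamma$ is a whole fibre and $\Pi$ is a submersion along $\Gamma$. Since $\Xi=\partial_{\bar z}$ at $\mu=0$, the map $z\mapsto\Pi(b(z,0))$ is holomorphic. Since $\Psi(z,0)=(z,\infty)$, this map extends to $\CC$ and takes the value $\Pi(\Gamma)$ only at $\infty$, with multiplicity one. So it is an isomorphism, and we use it to identify $\Sigma$ with $\CC$.

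Then $h=\Pi\circ b$ is finite and smooth, it is annihilated by $\Xi$ and $\partial_{\bar\mu}$, and $h(z,0)=z$. Near $\Gamma$ the function $1/\Pi$ is smooth in $(1/y_1,y_2)$, and $|1/\Pi|\ge c/|y_1|$. This gives the polynomial bounds.
\QED

\subsection{The estimate of the coefficients}

\noindent\emph{Proof of Theorem \ref{T:integral}.}
Let $h$ be given by Lemma \ref{L:h}. By \eqref{eq:XiX} we have $Xh=0$. The function $w=h-\zeta$ is holomorphic in $\mu$ and vanishes at $\mu=0$, so $w=\sum_{n\ge1}w_n\mu^n$. It solves
\begin{equation}\label{eq:w}
w_{\bar z}+\mu^2w_z+i\mu^2w_\mu=H\,,\qquad H=-i\beta\mu^2h_\mu\,.
\end{equation}
By Theorem \ref{T:decay}, $H$ decays faster than any exponential.

Fix $c\in\C$, and put $\omega(\mu)=w(c-i\mu,\mu)$ and $K_c=\sup_{D_1(c)\times D_1}|H|$. Equation \eqref{eq:w} becomes $L\omega=H(c-i\mu,\mu)$, where $L=-i\partial_{\bar\mu}+i\mu^2\partial_\mu$. A direct computation gives
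$$
Lq=0\,,\qquad|L\bar q|=|\mu|^{-2}-|\mu|^2=|q|\sqrt{4+|q|^2}\,.
$$
Thus, as a function of $q\in\C\setminus\{0\}$, $\omega$ is bounded, tends to zero at infinity, and satisfies
$$
|\omega_{\bar q}|\le\frac{K_c}{|q|\sqrt{4+|q|^2}}\,.
$$
The Cauchy--Pompeiu formula yields $|\omega|\le CK_c\,(1+1/|q|)$. Taking $c=z+i\mu$ and using Cauchy's inequality on the circle $|\mu|=1-\frac1{2n}$, we obtain
\begin{equation}\label{eq:wn-local}
|w_n(z)|\le Cn\sup_{D_2(z)\times D_1}|H|\,.
\end{equation}
On the other hand, the polynomial bounds on $\partial_\theta^Nh$ give $|w_n(z)|\le C_Nn^{-N}(1+|z|)^{C_N}$. The geometric mean of these two estimates proves \eqref{eq:wn}.

Finally let $\beta=0$ on an open half-plane. By \eqref{eq:wn-local}, all the $w_n$ vanish on a smaller half-plane. On the original one, \eqref{eq:w} reads
$$
\partial_{\bar z}w_n=-\partial_zw_{n-2}-i(n-1)w_{n-1}\,,\qquad w_{-1}=w_0=0\,.
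$$
By induction on $n$, each $w_n$ is holomorphic there, and hence zero.
\QED

\section{The unique continuation argument}\label{S:carleman}

In this Section we complete the proof of Theorem \ref{T:main}. For $\xi\in\C^2$ we put
$$
\hat g(\xi)=\int e^{-i(\xi_1x_1+\xi_2x_2)}g\de x\,,\qquad\xi_\pm=\xi_1\pm i\xi_2\,,\qquad\kappa^2=\xi_1^2+\xi_2^2=\xi_+\xi_-\,.
$$
We also set $g_n=-in\,w_n\beta$. By Theorems \ref{T:decay} and \ref{T:integral}, the functions $\hat\beta$ and $\hat g_n$ are entire.

\begin{Lemma}\label{L:pointwise}
There is an absolute constant $C$ such that
\begin{equation}\label{eq:pointwise}
|\hat\beta(\xi)|\le C\sum_{n\ge1}n\,|\hat g_n(\xi)|
\end{equation}
whenever $0<|\xi_+|\le|\xi_-|$ and $|\kappa\pm\lambda_k|\ge\frac14$ for all $k$ and both signs.
\end{Lemma}

\Proof
Since $Xh=0$, we have
$$
X_0h=-\beta\,\partial_\theta h=\beta\mu+\sum_{n\ge1}g_n\mu^n\,.
$$
In the variables $(\zeta,\theta)$, the field $X_0$ is $\partial_\theta$ and the volume element is unchanged. So the product of $X_0h$ with the function
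$$
e^{-i(\xi_1\re\zeta+\xi_2\im\zeta)}=e^{-i(\xi_1x_1+\xi_2x_2)}\,e^{\frac12(\xi_-\mu-\xi_+/\mu)}
$$
has zero integral on $\C\times S^1$. The integral converges absolutely, by Theorem \ref{T:decay}.

Expanding the exponential, one sees that the mean of $\mu^ne^{\frac12(\xi_-\mu-\xi_+/\mu)}$ on $S^1$ is $\nu^nJ_n(\kappa)$, where $\nu=-\xi_+/\kappa$. Therefore
\begin{equation}\label{eq:identity}
J_1(\kappa)\,\hat\beta(\xi)=-\sum_{n\ge1}\nu^{n-1}J_n(\kappa)\,\hat g_n(\xi)\,.
\end{equation}
Here $|\nu|^2=|\xi_+|/|\xi_-|\le1$, and no negative power of $\nu$ appears. This is where the holomorphy of $h$ is used.

It remains to check that $|J_n(\kappa)|\le Cn|J_1(\kappa)|$. For $|\kappa|\le1$ this follows from the power series. For $|\kappa|\ge1$ we use the formula
$$
J_n(\kappa)=\frac1{2\pi}\int_0^{2\pi}e^{i\kappa\sin t}e^{-int}\de t\,.
$$
Where $|\cos t|\le|\kappa|^{-1/2}$ we estimate the integrand by $e^{|\im\kappa|}$. Elsewhere we integrate by parts once. This gives $|J_n(\kappa)|\le Cn|\kappa|^{-1/2}e^{|\im\kappa|}$.

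On the other hand $J_1$ is odd, it has only real zeros, and for $\re\kappa\ge0$
$$
J_1(\kappa)=\sqrt{\frac2{\pi\kappa}}\left[\cos\left(\kappa-\tfrac{3\pi}4\right)+O\big(|\kappa|^{-1}e^{|\im\kappa|}\big)\right].
$$
So $|J_1(\kappa)|\ge c|\kappa|^{-1/2}e^{|\im\kappa|}$ when $|\kappa|\ge1$ and $\kappa$ has distance at least $\frac14$ from the zeros.
\QED

Now define
$$
V(z)=e^{3|z|}\sup_{n\ge1}n^4|w_n(z)|\,.
$$
By Theorem \ref{T:integral}, $V$ is continuous, it tends to zero at infinity, and it vanishes on any open half-plane on which $\beta$ vanishes.

\begin{Lemma}\label{L:carleman}
There is an absolute constant $C_0$ such that
\begin{equation}\label{eq:carleman}
\|e^{\tau x_2}\beta\|\le C_0\,\|Ve^{\tau x_2}\beta\|\quad\forall\tau\ge2\,.
\end{equation}
\end{Lemma}

\Proof
We take $\xi=(\rho,\,t+i\tau)$, with $\rho\in\C$ and $t\in\R$. Then
\begin{equation}\label{eq:side}
|\xi_-|^2-|\xi_+|^2=4\,(\tau\re\rho-t\im\rho)\,.
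\end{equation}
We claim that for all real $\rho_0\ge0$ and $t$, with $(\rho_0,t)\ne(\tau,0)$,
\begin{equation}\label{eq:maximal}
|\hat\beta(\rho_0,t+i\tau)|\le C\sum_{n\ge1}n\sup_{|\rho-\rho_0|\le2}|\hat g_n(\rho,t+i\tau)|\,.
\end{equation}
Let $\kappa_0^2=\rho_0^2+(t+i\tau)^2$, with $\re\kappa_0\ge0$. If $\kappa_0$ has distance at least $\frac14$ from every $\lambda_k$, the claim follows from \eqref{eq:side} and Lemma \ref{L:pointwise}.

Suppose instead that $|\kappa_0-\lambda|<\frac14$ for some zero $\lambda=\lambda_k>3$. From $\tau t=\re\kappa_0\,\im\kappa_0$ we get $|t|\le\lambda/6$. Then
$$
\rho_0^2=\re(\kappa_0^2)+\tau^2-t^2\ge\tfrac34\lambda^2\,.
$$
On the disc $|\kappa-\lambda|\le\frac14$ we have $|\kappa^2-\kappa_0^2|\le\frac32\lambda\le\frac12\lambda^2$. Hence the function $\rho(\kappa)=\sqrt{\rho_0^2+\kappa^2-\kappa_0^2}$ is holomorphic on this disc, and it satisfies
$$
\rho(\kappa_0)=\rho_0\,,\qquad\re\rho(\kappa)\ge\frac\lambda2\,,\qquad|\rho(\kappa)-\rho_0|\le2\,.
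$$
For $\rho=\rho(\kappa)$ the quantity \eqref{eq:side} is positive, and $\xi_1^2+\xi_2^2=\kappa^2$. So \eqref{eq:pointwise} holds on the circle $|\kappa-\lambda|=\frac14$. The maximum principle for $\kappa\mapsto\hat\beta(\rho(\kappa),t+i\tau)$ now proves \eqref{eq:maximal}.

We take the $L^2$ norm of \eqref{eq:maximal} on the half-plane $\rho_0\ge0$. Since $e^{\tau x_2}\beta$ is real, the modulus of its Fourier transform is even. So the left-hand side gives a fixed multiple of $\|e^{\tau x_2}\beta\|$.

By the mean value inequality, the square of each supremum on the right is at most the integral of $|\hat g_n(\rho,t+i\tau)|^2$ over the disc $|\rho-\rho_0|\le3$. Plancherel's theorem then yields
$$
\|e^{\tau x_2}\beta\|\le C\sum_{n\ge1}n\,\|e^{3|x_1|+\tau x_2}g_n\|\le C\sum_{n\ge1}n^{-2}\,\|Ve^{\tau x_2}\beta\|\,,
$$
which is \eqref{eq:carleman}.
\QED

\noindent\emph{Proof of Theorem \ref{T:main}.}
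Suppose that $C_0V\le\frac12$ on a half-plane $\{x_2>c\}$. The contribution of this half-plane to the right-hand side of \eqref{eq:carleman} can be absorbed, and we get
$$
\|e^{\tau(x_2-c)}\beta\|\le2C_0\,\|V\beta\|\quad\forall\tau\ge2\,.
$$
Letting $\tau\to\infty$, we conclude that $\beta=0$ on $\{x_2>c\}$.

Since $V$ tends to zero at infinity, this applies for large $c$. Let $c_0$ be the infimum of the numbers $c$ such that $\beta=0$ on $\{x_2>c\}$, and assume that $c_0>-\infty$. Then $V=0$ on $\{x_2\ge c_0\}$. As $V$ is uniformly continuous, there is $c<c_0$ such that $C_0V\le\frac12$ on $\{x_2>c\}$. So $\beta$ vanishes on this larger half-plane, against the definition of $c_0$. Hence $c_0=-\infty$, that is, $B\equiv1$.
\QED

\section{The closed trajectories}\label{S:closed}

In this Section $B$ is positive, non-constant, and satisfies $(B_1)$ and $(B_2)$. The closed trajectories with rotation number $n$ correspond to the periodic orbits of $\phi$ with minimal period $n$. By Theorem \ref{T:main},
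\begin{equation}\label{eq:not-id}
\phi^n\ne\id\quad\forall n\ge1\,.
\end{equation}
We conjugate $\phi$ by the diffeomorphism $(x_1,x_2)\mapsto\big(x_1+\int_0^{x_1}\beta(t,x_2)\de t,\ x_2\big)$. This map has Jacobian $B$ and bounded displacement, and its derivatives and those of its inverse are bounded. So we may assume that $\phi$ preserves the Lebesgue measure and still satisfies \eqref{eq:phi}.

\begin{Lemma}\label{L:wandering}
No iterate of $\phi$ has wandering points.
\end{Lemma}

\Proof
Let $\psi$ be an iterate of $\phi$, and let $E\subset D_R$ be an open set whose images under $\psi$ are pairwise disjoint. Almost every point of $E$ eventually leaves $D_R$. The map sending such a point to its first iterate outside $D_R$ is injective and preserves the measure. Hence $|E|\le|\psi(D_R)\setminus D_R|=O(R^{1-\gamma})$. Letting $R\to\infty$, we see that $E$ is empty.
\QED

We now recall some facts from \cite{Vit}. Every compactly supported area-preserving diffeomorphism $\psi$ of the plane is Hamiltonian. Let $A_\psi$ be the compactly supported primitive of $\psi^*\alpha-\alpha$, where $\alpha=\frac12(x_1\de x_2-x_2\de x_1)$. The value of $A_\psi$ at a fixed point is called its action. On the group of these maps there is a conjugation-invariant norm $\mathcal{N}$ with the following properties:
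\begin{itemize}
\item[(a)] $\mathcal{N}(\psi)$ is the difference of the actions of two fixed points of $\psi$;
\item[(b)] $\mathcal{N}(\psi)\le2\sup|\mathcal H|$ if $\psi$ is the time-one map of a compactly supported Hamiltonian $\mathcal H$;
\item[(c)] $\mathcal{N}(\psi)\le2\pi R^2$ if $\psi$ is supported in $D_R$;
\item[(d)] if $\psi$ displaces a disc from itself, then $\mathcal{N}(\psi)$ is at least a positive constant depending only on the disc.
\end{itemize}

\begin{Lemma}\label{L:two}
The map $\phi$ has at least two periodic points.
\end{Lemma}

\Proof
By \eqref{eq:phi}, near infinity $\phi$ has a generating function $S$, defined by
$$
\phi(z)-z=i\nabla S\Big(\frac{z+\phi(z)}2\Big)\,.
$$
It is single-valued, because $\phi$ preserves the area of large discs. We have $\nabla S=O(r^{-\gamma})$ and $D^2S\to0$. Since $\gamma>1$, we can normalize $S$ so that $S=O(r^{1-\gamma})$.

Let $\chi$ be a smooth function equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. For large $R$, the function $S_R=\chi(r/R)S$ defines an area-preserving diffeomorphism $\phi_R$, which equals $\phi$ on $D_{R-1}$ and is supported in $D_{2R}$. For $R'\ge R$, linear interpolation between $S_R$ and $S_{R'}$ gives an isotopy from $\phi_R$ to $\phi_{R'}$. By the Hamilton--Jacobi equation, its Hamiltonian is bounded by $\sup|S_R-S_{R'}|$. Then (b) and (c) imply
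\begin{equation}\label{eq:sublinear}
\mathcal{N}(\phi_{R'}^n)\le\mathcal{N}(\phi_R^n)+n\,\mathcal{N}(\phi_R^{-1}\phi_{R'})\le8\pi R^2+CnR^{1-\gamma}\,.
\end{equation}
Moreover, outside a fixed disc,
\begin{equation}\label{eq:action}
A_{\phi_{R'}}(z)=\tfrac12\im\big(\bar z\,\phi_{R'}(z)\big)-S_{R'}\Big(\frac{z+\phi_{R'}(z)}2\Big)=O(r^{1-\gamma})\,,
\end{equation}
uniformly in $R'$.

Assume that $\phi$ has at most one periodic point, which is then fixed. Let $a_{R'}$ be its action for $\phi_{R'}$, and put $a_{R'}=0$ if there is no such point. Fix $n$ and let $R'\to\infty$. The orbit of any other fixed point of $\phi_{R'}^n$ leaves $D_{R'-1}$, and therefore lies outside $D_{R'/2}$. Its action is the sum of $n$ values of \eqref{eq:action}, and so it is $o(1)$.

By (d) and \eqref{eq:not-id}, $\mathcal{N}(\phi_{R'}^n)$ stays bounded away from zero. So (a) forces
$$
\mathcal{N}(\phi_{R'}^n)=n|a_{R'}|+o(1)\,.
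$$
The case $n=1$ shows that $|a_{R'}|\ge c>0$ for large $R'$. Then \eqref{eq:sublinear} gives $nc\le8\pi R^2+CnR^{1-\gamma}$ for all $n$ and all large $R$. This is false if we choose first $R$ and then $n$ large enough.
\QED

\noindent\emph{Proof of Theorem \ref{T:curls}.}
Le Calvez \cite{LeC} proved that an orientation-preserving homeomorphism of the two-sphere has periodic points of arbitrarily large minimal period, provided that it is not the identity, has no wandering points and has at least three fixed points.

Let $B\not\equiv1$, and extend $\phi$ to $\CC$ by fixing $\infty$. By Lemma \ref{L:two}, some iterate of $\phi$ has three fixed points on $\CC$. By Lemma \ref{L:wandering} and \eqref{eq:not-id}, this iterate satisfies the other two conditions. Hence $\phi$ has periodic points of arbitrarily large minimal period, and these give the required closed trajectories.
\QED

\end{document}
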